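\documentclass[prd,preprint,amsmath,amssymb]{revtex4-1}
\newtheorem{theorem}{Theorem}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\Dir}{\nabla\!\!\!\!/\,}

\begin{document}

\title{Stable Bimetric Theories with a Massive Graviton}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a positive energy theorem for a Lorentz invariant, ghost-free bimetric theory with a massive graviton, the Hassan-Rosen model with $\beta_1=\beta_3=0$. If the two metrics obey an explicit pointwise inequality on one asymptotically flat slice, then $E\ge|\vec P|$, and $E=0$ only for the vacuum. We assume no symmetry and no bound on the curvature. The result also holds for the corresponding model of massive gravity.
\end{abstract}
\maketitle

\section{Introduction}

A bimetric theory contains two dynamical metrics, each with its own Einstein-Hilbert term, and an interaction between them. An interaction that gives one graviton a mass usually brings in the Boulware-Deser ghost \cite{BD}. The ghost is absent for the potentials of de Rham, Gabadadze and Tolley (dRGT) \cite{dRGT}, which Hassan and Rosen extended to two dynamical metrics \cite{HR}. This fixes the number of degrees of freedom, but not the sign of the energy.

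Talshir constructed bimetric theories with non-negative energy by making the interaction obey the dominant energy condition for each metric, so that Witten's theorem \cite{Witten} applies twice \cite{T13,T14,T14b}. That method cannot produce a mass term. Suppose an interaction tensor vanishes in the vacuum and obeys the condition for all nearby metrics. Its energy density then has a minimum at the vacuum and bounds all other components, so the tensor has no part linear in the perturbation. The Hassan-Rosen interaction in fact violates even the null energy condition \cite{BMV}.

For a massive graviton, a positive Hamiltonian has been obtained by giving up Lorentz invariance \cite{CNP}. In the Lorentz invariant dRGT theory, Volkov studied spherically symmetric data \cite{Volkov}. He found energies unbounded from below, but positive energy for the regular asymptotically flat solutions he examined. He conjectured that the vacuum is separated from the negative energy states. We know of no positive energy theorem for the nonlinear dRGT or Hassan-Rosen theories.

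Our aim is a theory in which: 1) the vacuum is Lorentz invariant, one graviton is massive, and the ghost is absent; 2) the energy is non-negative on an explicit set of initial data that includes strong fields; and 3) within that set, only the vacuum has zero energy. We first recall the definition of the energy.

In signature $(-+++)$ and units $8\pi G=1$, the action is
\begin{equation}
I=\int\Big(\frac\alpha2\sqrt{-g}\,R+\frac\beta2\sqrt{-\hat g}\,\hat R+\mathcal L_I\Big)d^4x,\qquad \alpha,\beta>0 .
\end{equation}
The conserved energy-momentum of an asymptotically flat solution is a sum of Arnowitt-Deser-Misner (ADM) surface integrals \cite{T13},
\begin{equation}
(E,\vec P)=\alpha P_{\rm ADM}[g]+\beta P_{\rm ADM}[\hat g].
\end{equation}
We shall write it as a sum of non-negative terms, using the spinor two-form of Witten and Nester \cite{Witten,Nester} and mass terms in the spinor derivative, as in \cite{GHW}. The new ingredient is an exact identity for three coupled spinors. Their number is suggested by supersymmetry, where a massless graviton comes with one gravitino and a massive graviton with two \cite{Zinoviev}. The proof does not use supersymmetry.

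\section{Construction of a positive energy identity for a massive bimetric Lagrangian}

\subsection{The model and its constraints}

Let $S$ be a real square root of $g^{-1}\hat g$ with $gS$ symmetric, and let $\sigma_n(S)$ be its elementary symmetric polynomials. We take
\begin{equation}\label{LI}
\mathcal L_I=-2\kappa\sqrt{-g}\,\big[\sigma_2(S)-3-3\sigma_4(S)\big]+\mathcal L_{\rm matter},\qquad \kappa>0 .
\end{equation}
Up to a constant rescaling of $\hat g$, this is the general Hassan-Rosen theory with $\beta_1=\beta_3=0$, a Minkowski vacuum and positive Fierz-Pauli mass squared. The mass is given by
\begin{equation}\label{mass}
m^2=4\kappa\,(\alpha^{-1}+\beta^{-1}).
\end{equation}
Each matter field is minimally coupled to one of the metrics. The matter tensors $T,\hat T$ are conserved and obey the dominant energy condition. No energy condition is imposed on the rest of \eqref{LI}.

Choose a tetrad $e^a$ for $g$. Then $f^a=e^a{}_\mu S^\mu{}_\nu dx^\nu$ is a tetrad for $\hat g$, and $e^a\wedge f_a=0$. From now on wedge products are understood. With $\epsilon_{0123}=1$ and $\Delta^{ab}=f^af^b-e^ae^b$, the gravitational action is \cite{HiR}
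\begin{equation}\label{tetrad}
\frac14\int\epsilon_{abcd}\big(\alpha\,e^ae^bR^{cd}+\beta\,f^af^b\hat R^{cd}+\kappa\,\Delta^{ab}\Delta^{cd}\big).
\end{equation}

We use real four-component spinors. The real matrices $\gamma_a$ obey $\{\gamma_a,\gamma_b\}=2\eta_{ab}$, with $\gamma_i$ symmetric and $\gamma_0$ antisymmetric. The product
\[
\langle\phi,\phi'\rangle=\phi^T\gamma_3\gamma_2\gamma_1\phi'
\]
is antisymmetric and Lorentz invariant, and $\langle\gamma_a\phi,\phi'\rangle=\langle\phi,\gamma_a\phi'\rangle$. The relation $\langle\phi,\gamma_{abc}\phi\rangle=\xi_\phi^d\epsilon_{dabc}$ defines a future null vector $\xi_\phi$ with $\xi^0_\phi=|\phi|^2$. Every future null vector arises in this way.

Define the matrix-valued one-forms
\[
e=e^a\gamma_a,\qquad f=f^a\gamma_a,\qquad u=\tfrac12(e+f),\qquad h=\tfrac12(f-e).
\]
The condition $e^af_a=0$ is equivalent to $ef=fe$. Hence \emph{$e,f,u,h$ commute with each other}.

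Let $D,\hat D$ be the covariant exterior derivatives of the two torsion-free spin connections. Both act on the same spinors, and $De=\hat Df=0$. Write
\[
F=D^2=\tfrac14R^{ab}\gamma_{ab},\qquad \hat F=\hat D^2,\qquad K=D-\hat D=\tfrac14K^{ab}\gamma_{ab}.
\]
Since $f^2-e^2=4uh$, the field equations of \eqref{tetrad} are
\begin{equation}\label{eom}
\alpha\,eF=2\kappa\,euh+\mathcal T,\qquad \beta\,f\hat F=-2\kappa\,fuh+\hat{\mathcal T}.
\end{equation}
Here $\mathcal T$ is the three-form that represents $T$. On a spacelike hypersurface with unit normal $n$, the form $\langle\phi,\mathcal T\phi\rangle$ is $\frac12T(n,\xi_\phi)$ times the volume form, and so is non-negative. The same holds for $\hat{\mathcal T}$.

Equations \eqref{eom} imply
\begin{equation}\label{Z}
Z\equiv eKf+fKe=0 .
\end{equation}
This is a form of the known covariant constraints \cite{DMZ}, and we recall the derivation. We have $Df=Kf+fK$, so $D(ef-fe)=0$ gives
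\[
Z=-(Kef+efK).
\]
The right side is an anticommutator of bivectors, hence a combination of $1$ and $\gamma_{0123}$. Cyclicity of the trace gives ${\rm tr}\,Z={\rm tr}(Kef+efK)$, so ${\rm tr}\,Z=0$. Thus $Z=z\gamma_{0123}$, with $z$ proportional to $\epsilon_{abcd}K^{ab}e^cf^d$. Applying $D$ to the first equation in \eqref{eom} gives $D(ef^2)=0$, that is,
\[
0=eKf^2-ef^2K=Zf+fZ=2z\,f^a\gamma_{0123}\gamma_a .
\]
Since $f^a$ is a tetrad, $z=0$.

\subsection{The positivity condition}

We now pull all forms back to a hypersurface $\Sigma$. Equations \eqref{eom} become the Hamiltonian and momentum constraints, and \eqref{Z} becomes the secondary constraint that removes the ghost. By \emph{initial data} we mean smooth forms and connections on $\Sigma$ that obey $De=\hat Df=0$, $ef=fe$, \eqref{eom} and \eqref{Z}, with the signs of $\mathcal T,\hat{\mathcal T}$ stated above. We make two further assumptions.

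(i) Each $v=u+th$ with $|t|\le1$ is spacelike, meaning that $v^a\otimes v_a$ is a Riemannian metric on $\Sigma$. This holds whenever $g$, $gS$ and $\hat g$ are positive on $T\Sigma$. Such a $v$ has a Lorentz frame with $v^0=0$. That frame defines norms $|\cdot|_v$ and a volume form $\vol_v=v^1v^2v^3$, which is positive for all $t$ by continuity.

(ii) $\Sigma$ is connected, oriented and without boundary. It consists of a compact set and finitely many asymptotically flat ends. Extra ends allow for black holes. On each end the induced metric $q$ and extrinsic curvature $k$ of $g$, and the other fields, obey
\begin{gather*}
q_{ij}-\delta_{ij}=O_2(r^{-1}),\qquad k_{ij}=O_1(r^{-2}),\qquad T,\hat T=O(r^{-4}),\\
h=O_1(r^{-2}),\qquad K=O(r^{-3}).
\end{gather*}
Components refer to an asymptotically Cartesian frame with $e^0=0$, and the subscript counts the derivatives that fall off correspondingly faster. The second line says that the massive field has short range. It implies that the two ADM vectors coincide.

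In a frame with $u^0=0$, let $X_i$ be the vectors dual to $u^i$, and set
\begin{equation}
\delta=\max_{|X|_u=1}\big(|h^0(X)|+|\vec h(X)|\big),\qquad |K|^2=\frac14\sum_{i,a,b}K^{ab}(X_i)^2 .
\end{equation}
These measure the difference of the tetrads and the difference of the connections.

\begin{theorem}
Let initial data for \eqref{LI} satisfy {\rm (i)} and {\rm (ii)}, and suppose that at every point of $\Sigma$
\begin{equation}\label{cond}
\delta+\frac{|K|}{m}<1 .
\end{equation}
Then $E\ge|\vec P|$ at each end. If $E=0$, there is no matter and both metrics have the data of one and the same slice of Minkowski space.

More generally, these conclusions hold whenever the quadratic form $\mathcal N$ in \eqref{N} is positive definite at every point.
\end{theorem}

\subsection{The identity}

For spinor-valued one-forms define the symmetric product
\[
Q_v(\Phi,\Phi')=-\langle\Phi,v\Phi'\rangle,\qquad Q_v(\Phi)=Q_v(\Phi,\Phi).
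\]
It is linear in $v$. If $v$ is spacelike, expansion in its frame gives
\begin{equation}\label{Q}
Q_v(\Phi)=\big(|\Phi|_v^2-|\gamma_v\cdot\Phi|_v^2\big)\vol_v,\qquad \gamma_v\cdot\Phi=\gamma^i\Phi_i .
\end{equation}
The Nester forms $B_e(\phi)=-\langle\phi,eD\phi\rangle$ and $B_f(\phi)=-\langle\phi,f\hat D\phi\rangle$ obey
\begin{equation}\label{Nester}
dB_e(\phi)=Q_e(D\phi)+\langle\phi,eF\phi\rangle,\qquad dB_f(\phi)=Q_f(\hat D\phi)+\langle\phi,f\hat F\phi\rangle .
\end{equation}

Take three spinor fields $X=(\psi,\chi,\zeta)$, and put $\theta=\psi-\chi$ and $\Theta=e\psi-f\chi$. We use the two-form
\begin{equation}\label{B}
B=\alpha B_e(\psi)+\beta B_f(\chi)+\frac\kappa2\big[B_e(\zeta)+B_f(\zeta)\big]-2\kappa\langle\zeta,u\Theta\rangle .
\end{equation}
To differentiate the last term, note that
\[
D\Theta=-eD\psi+f\hat D\chi-Kf\chi,\qquad \hat D\Theta=-eD\psi+f\hat D\chi-Ke\psi .
\]
By \eqref{Z} we may write $Y=eKf=-fKe$. Then
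\begin{equation}\label{key}
eD\Theta+f\hat D\Theta=2u\,(-eD\psi+f\hat D\chi)+Y\theta .
\end{equation}
The secondary constraint has made the last term depend only on the difference $\theta$. We differentiate $\langle\zeta,e\Theta\rangle$ with $D$ and $\langle\zeta,f\Theta\rangle$ with $\hat D$, and obtain
\begin{align}
-2\,d\langle\zeta,u\Theta\rangle={}&Q_e(D\zeta,\Theta)+Q_f(\hat D\zeta,\Theta)\nonumber\\
&+2Q_e(u\zeta,D\psi)-2Q_f(u\zeta,\hat D\chi)+\langle\zeta,Y\theta\rangle .\label{cross}
\end{align}

The cross terms in \eqref{cross} complete the squares in \eqref{Nester}. Define
\begin{align*}
\Psi_1&=D\psi+\frac\kappa\alpha u\zeta, & \Psi_+&=D\zeta+\Theta,\\
\Psi_2&=\hat D\chi-\frac\kappa\beta u\zeta, & \Psi_-&=\hat D\zeta+\Theta .
\end{align*}
Inserting \eqref{eom}, we find
\begin{equation}\label{step}
dB=\alpha Q_e(\Psi_1)+\beta Q_f(\Psi_2)+\frac\kappa2\big[Q_e(\Psi_+)+Q_f(\Psi_-)\big]+\kappa\langle\zeta,Y\theta\rangle+\mathcal R+\mathcal M .
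\end{equation}
The matter contribution is
\[
\mathcal M=\langle\psi,\mathcal T\psi\rangle+\langle\chi,\hat{\mathcal T}\chi\rangle+\frac\kappa2\big\langle\zeta,(\alpha^{-1}\mathcal T+\beta^{-1}\hat{\mathcal T})\zeta\big\rangle\ge0,
\]
and the remainder is
\begin{align*}
\mathcal R={}&2\kappa\langle\psi,euh\,\psi\rangle-2\kappa\langle\chi,fuh\,\chi\rangle+\kappa\langle\Theta,u\Theta\rangle\\
&+\frac{\kappa^2}\alpha\langle\zeta,eu(h+u)\zeta\rangle+\frac{\kappa^2}\beta\langle\zeta,fu(u-h)\zeta\rangle .
\end{align*}

The first two terms of $\mathcal R$ are the indefinite interaction energies. They combine with
\[
\langle\Theta,u\Theta\rangle=\langle\psi,ue^2\psi\rangle-2\langle\psi,uef\chi\rangle+\langle\chi,uf^2\chi\rangle .
\]
Since $e+2h=u+h=f$ and $f-2h=u-h=e$, every term then contains the same three-form $w=efu$. With \eqref{mass},
\begin{equation}
\mathcal R=\kappa\langle\theta,w\theta\rangle+\frac{\kappa m^2}4\langle\zeta,w\zeta\rangle .
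\end{equation}

It remains to combine $\Psi_\pm=\bar\Psi\pm\frac12K\zeta$, where $\bar\Psi$ is their average. By \eqref{Q}, the form $Q_u$ has eigenvalues $1$ and $-2$. There is therefore a unique pointwise linear map $L$ with $Q_u(\,\cdot\,,L\Phi)=Q_h(\,\cdot\,,\Phi)$. Set $\Psi_3=\bar\Psi-\frac12L(K\zeta)$. Then
\begin{align*}
\tfrac12\big[Q_e(\Psi_+)+Q_f(\Psi_-)\big]&=Q_u(\bar\Psi)-Q_h(\bar\Psi,K\zeta)+\tfrac14Q_u(K\zeta)\\
&=Q_u(\Psi_3)+\tfrac14\big[Q_u(K\zeta)-Q_u(LK\zeta)\big].
\end{align*}
We arrive at the exact identity
\begin{equation}\label{identity}
dB=\alpha Q_e(\Psi_1)+\beta Q_f(\Psi_2)+\kappa Q_u(\Psi_3)+\kappa\mathcal N+\mathcal M,
\end{equation}
where
\begin{equation}\label{N}
\mathcal N=\langle\theta,w\theta\rangle+\frac{m^2}4\langle\zeta,w\zeta\rangle+\langle\zeta,Y\theta\rangle+\frac14\big[Q_u(K\zeta)-Q_u(LK\zeta)\big].
\end{equation}
At each point $\mathcal N$ is a quadratic form in the eight real components of $(\theta,\zeta)$. It is algebraic in $e,f,K$ and contains no curvature.

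\subsection{The pointwise estimate}

We show that \eqref{cond} makes $\mathcal N$ positive definite. We work in the frame of $u$ and omit $\vol_u$. The matrix $h(X_i)$ has operator norm $|h^0(X_i)|+|\vec h(X_i)|\le\delta$. The matrices $K_i=K(X_i)$ obey $\sum_i\|K_i\|^2\le|K|^2$, as one sees by separating their rotation and boost parts.

A product of three one-forms on $\Sigma$ has six terms. We have $w=u^3-uh^2$ and $Y=\frac12(eKf-fKe)=uKh-hKu$. Therefore
\[
\langle\phi,w\phi\rangle\ge6(1-\delta^2)|\phi|^2,\qquad |\langle\zeta,Y\theta\rangle|\le4\sqrt3\,\delta\,|K|\,|\zeta|\,|\theta| .
\]
Also
\[
|Q_h(\Phi,\Phi')|\le\delta\sum_{i\ne j}|\Phi_i||\Phi'_j|\le2\delta|\Phi||\Phi'| .
\]
The eigenvalues of $Q_u$ then give $Q_u(\Phi)\ge-2|\Phi|^2$ and $Q_u(L\Phi)\le4\delta^2|\Phi|^2$. Altogether,
\[
\mathcal N\ge6(1-\delta^2)|\theta|^2-4\sqrt3\,\delta|K||\theta||\zeta|+\Big[\tfrac32m^2(1-\delta^2)-\big(\tfrac12+\delta^2\big)|K|^2\Big]|\zeta|^2 .
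\]
For $\delta<1$ the right side is positive definite if
\begin{equation}
(1+5\delta^2-2\delta^4)\,|K|^2<3m^2(1-\delta^2)^2 .
\end{equation}
This follows from $|K|<m(1-\delta)$, because $1+5\delta^2-2\delta^4<3(1+\delta)^2$ on $[0,1]$.

\subsection{Solution of the spinor equations}

From here on we assume only (i), (ii) and positivity of $\mathcal N$. The negative terms in \eqref{identity} disappear if
\begin{equation}
\mathcal DX\equiv(\gamma_e\cdot\Psi_1,\ \gamma_f\cdot\Psi_2,\ \gamma_u\cdot\Psi_3)=0 .
\end{equation}
We solve this system by adapting the method of \cite{PT}.

Let $\nabla$ be the spin connection of $q$, and let $\varrho>0$ be a smooth function equal to $r$ on the ends. Let $\dot H^1$ be the completion of the compactly supported smooth spinors in the norm $\int(|\nabla\phi|^2+\varrho^{-2}|\phi|^2)$. Let $\mathcal H$ be the space of triples with $\chi\in\dot H^1$ and $\theta,\zeta\in H^1$. By (ii), and because $\Theta=e\theta-2h\chi$, each $\Psi_A$ is a bounded map from $\mathcal H$ to $L^2$.

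Choose an end and a constant spinor $\varepsilon$ on it. Extend $\varepsilon$ smoothly so that it vanishes on the other ends, and put $X_0=(\varepsilon,\varepsilon,0)$. Then $\Psi_A(X_0)=O(r^{-2})$, and $B_f(\varepsilon)-B_e(\varepsilon)=O(r^{-3})$. The integral of $B_e(\varepsilon)$ over large spheres tends to $-\frac12P_{\rm ADM}[g]\cdot\xi_\varepsilon$ \cite{Nester,PT}. For $X=X_0+X_1$ with $X_1$ compactly supported, Stokes' theorem gives
\begin{equation}\label{master}
\tfrac12\big(E\xi^0_\varepsilon-\vec P\cdot\vec\xi_\varepsilon\big)=\|\Psi\|^2-\|\mathcal DX\|^2+\int_\Sigma(\kappa\mathcal N+\mathcal M).
\end{equation}
Both norms are $L^2$ norms, in which the three components are measured with $e,f,u$ and weighted by $\alpha,\beta,\kappa$. All integrals converge by (ii), and all are continuous in $X_1\in\mathcal H$. Thus \eqref{master} holds for every $X_1\in\mathcal H$.

\emph{The operator $\mathcal D:\mathcal H\to L^2$ is injective.} If $\mathcal DX=0$, then \eqref{master} with $\varepsilon=0$ gives $\Psi=0$ and $\theta=\zeta=0$. Hence $D\psi=0$. The connection coefficients are $O(r^{-2})$, so a nonzero parallel spinor is bounded away from zero on every end. Such a spinor is not in $\dot H^1$, and so $X=0$.

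\emph{The operator is surjective.} Let $\Dir=\gamma_e\cdot\nabla$, and compare $\mathcal D$ with
\[
\mathcal D_0X=\Big(\Dir\psi+\frac{3\kappa}\alpha\zeta,\ \ \Dir\chi-\frac{3\kappa}\beta\zeta,\ \ \Dir\zeta+3\theta\Big).
\]
In the variables $\psi_*=(\alpha\psi+\beta\chi)/(\alpha+\beta)$ and $\theta_\pm=\theta\pm\frac m2\zeta$, equation \eqref{mass} shows that $\mathcal D_0$ is the direct sum of
\begin{equation}\label{blocks}
\Dir:\dot H^1\to L^2\qquad\text{and}\qquad\Dir\pm\tfrac32m:H^1\to L^2 .
\end{equation}

The principal part of $\mathcal D$ is ${\rm diag}(\gamma_e\cdot\nabla,\gamma_f\cdot\nabla,\gamma_u\cdot\nabla)$. For $0\le t\le1$, define $\mathcal D_t$ by replacing $f$ with $e+2th$ and $u$ with $e+th$ in this part. For the terms without derivatives, interpolate linearly between those of $\mathcal D_0$ and $\mathcal D$. This is a norm-continuous path from $\mathcal D_0$ to $\mathcal D$, and each $\mathcal D_t$ is elliptic by (i).

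On an end, $\mathcal D_t$ differs from the Euclidean version of $\mathcal D_0$ by $O(r^{-1})\partial+O(r^{-2})$. The Euclidean operator controls the $\mathcal H$ norm, by \eqref{blocks}, Plancherel's theorem and Hardy's inequality. For fields supported in $r>r_0$, the difference has norm $O(1/r_0)$. A cutoff and the interior elliptic estimate therefore give
\[
\|X\|_{\mathcal H}\le C\big(\|\mathcal D_tX\|_{L^2}+\|X\|_{L^2(\Omega)}\big)
\]
for a compact set $\Omega$. By Rellich's theorem, $\mathcal D_t$ has closed range and finite-dimensional kernel. The index is constant along a norm-continuous path of such operators \cite{Kato}, so ${\rm ind}\,\mathcal D={\rm ind}\,\mathcal D_0$.

The metric $q$ is complete and has bounded curvature, so the real operator $\Dir$ is skew-adjoint with domain $H^1$ \cite{LM}. The two massive operators in \eqref{blocks} are therefore invertible. A spinor orthogonal to the range of the first operator lies in $H^1\subset\dot H^1$ and is annihilated by $\Dir$. The cokernel of that operator is thus contained in its kernel, and ${\rm ind}\,\mathcal D_0\ge0$. Since $\mathcal D$ is injective with non-negative index, it is surjective.

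\subsection{Positivity and the ground state}

For each $\varepsilon$ we can now solve $\mathcal DX_1=-\mathcal DX_0$. The solution is smooth by elliptic regularity, and \eqref{master} becomes
\begin{equation}\label{positive}
\tfrac12\big(E\xi^0_\varepsilon-\vec P\cdot\vec\xi_\varepsilon\big)=\|\Psi\|^2+\int_\Sigma(\kappa\mathcal N+\mathcal M)\ge0 .
\end{equation}
The vector $\xi_\varepsilon$ is an arbitrary future null vector, so $E\ge|\vec P|$.

Suppose $E=0$. Then $\vec P=0$, and every term in \eqref{positive} vanishes for every $\varepsilon$. Hence $\zeta=0$, $\psi=\chi$, $D\psi=\hat D\psi=0$, and $\Psi_3=-2h\psi=0$. The map $\varepsilon\mapsto\psi$ is injective, so these parallel spinors span the spinor space at each point. It follows that $h=K=F=0$ on $T\Sigma$. Equation \eqref{eom} then shows that both matter energy densities vanish, and so $T=\hat T=0$ on $\Sigma$.

There is only one end, because a nonzero parallel spinor cannot decay on another. The common data $(q,k)$ are vacuum data of general relativity with zero ADM energy, and hence describe a slice of Minkowski space \cite{BC}. This proves Theorem 1.

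If these data belong to a spacetime solution, the lapses agree as well. At points of $\Sigma$ we have $S={\rm diag}(s,1,1,1)$, and products of two factors of $K$ vanish. The equation $dz=0$ then reads $\epsilon_{abcd}(R^{ab}-\hat R^{ab})e^cf^d=0$. By \eqref{eom} this is $\sigma_3(S)=\sigma_1(S)$, or $1+3s=3+s$. Hence $g=\hat g$ on $\Sigma$.

\subsection{Examples, and a fixed twin metric}

Asymptotically flat data of general relativity give data with $h=K=0$, on taking $T/\alpha=\hat T/\beta$. Theorem 1 therefore contains Witten's theorem.

It also covers metrics that are far apart. For time-symmetric data, \eqref{Z} holds automatically and $\delta=\max_i|s_i-1|/(s_i+1)$, where $s_i>0$ are the spatial eigenvalues of $S$. Thus $\delta<1$ for every pair of spatial metrics.

As an example, let $q$ be asymptotically flat, with compactly supported scalar curvature $R_q\ge0$ and $R_q(p)>0$ at some point $p$. In normal coordinates at $p$, let $\hat q$ be the pullback of $q$ by
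\[
x\mapsto x+\ell\,(\partial\pi)(x/\ell),
\]
where $\pi$ has compact support and $1+\partial\partial\pi>0$. As $\ell\to0$, we have $S=1+(\partial\partial\pi)(x/\ell)+O(\ell^2)$ and $K=O(\ell)$. The matter densities fixed by the Hamiltonian constraints are non-negative if $R_q(p)/m^2$ is large enough. For small $\ell$ these data obey \eqref{cond}, and $\pi$ can be chosen so that $\max\delta$ is arbitrarily close to $1$.

The proof also applies to dRGT massive gravity. Here $\hat g$ is fixed and flat, and $m^2=4\kappa/\alpha$. Only the first equation in \eqref{eom} is imposed, and it still implies \eqref{Z}. Take $\Sigma\simeq\mathbb R^3$, assume (i), (ii) and $h=O(r^{-4})$, and let $\chi$ be $\hat D$-parallel. The energy-momentum is now the volume integral
\[
E\xi^0_\chi-\vec P\cdot\vec\xi_\chi=-4\kappa\int_\Sigma\langle\chi,fuh\,\chi\rangle ,
\]
and $E$ is the Hamiltonian studied in \cite{Volkov}.

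Drop the term $\beta B_f(\chi)$ from \eqref{B}. Then \eqref{identity} holds without $\Psi_2$ and $\hat{\mathcal T}$, provided that $-2\kappa\langle\chi,fuh\,\chi\rangle$ is added to its left side. For $X_0=(\chi,\chi,0)$ the surface term vanishes, because $D\chi=K\chi=O(r^{-3})$. We obtain \eqref{master} again. The unknowns are now $\theta,\zeta\in H^1$, and only the massive operators in \eqref{blocks} occur. The rest of the argument is unchanged, so \eqref{cond} again gives $E\ge|\vec P|$, with $E=0$ only in the vacuum.

\section{Summary and discussion}

We have shown that a Lorentz invariant, ghost-free bimetric theory with a massive graviton obeys a positive energy theorem. The theorem holds for all values of the graviton mass and of the two Planck masses. The interaction violates the null energy condition, but its indefinite terms combine into squares in \eqref{identity}. This removes the restriction to massless gravitons in \cite{T14,T14b}.

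The energy is conserved, so one slice obeying \eqref{cond} suffices. Equivalently, a solution with negative energy must violate \eqref{cond} somewhere on every slice that satisfies (i) and (ii). For this model, and without symmetry, negative energy states are therefore excluded from an explicit neighborhood of all Einstein configurations $g=\hat g$. This is a separation of the kind conjectured in \cite{Volkov}.

Three limitations remain. First, the theorem is conditional. We have not shown that positivity of $\mathcal N$ is necessary, or that it is preserved by the evolution. Second, the choice $\beta_1=\beta_3=0$ is essential to this proof, since other Hassan-Rosen potentials have a secondary constraint different from \eqref{Z} and do not give \eqref{key}. Third, energetic stability does not settle the questions of causality raised in \cite{DW}.

\begin{thebibliography}{99}
\bibitem{BD} D. G. Boulware and S. Deser, Phys. Rev. D \textbf{6}, 3368 (1972).
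\bibitem{dRGT} C. de Rham, G. Gabadadze and A. J. Tolley, Phys. Rev. Lett. \textbf{106}, 231101 (2011).
\bibitem{HR} S. F. Hassan and R. A. Rosen, JHEP \textbf{02} (2012) 126.
\bibitem{Witten} E. Witten, Commun. Math. Phys. \textbf{80}, 381 (1981).
\bibitem{T13} I. Talshir, Phys. Rev. D \textbf{88}, 024050 (2013).
\bibitem{T14} I. Talshir, Phys. Rev. D \textbf{89}, 101501(R) (2014), arXiv:1404.1235.
\bibitem{T14b} I. Talshir, arXiv:1412.8450.
\bibitem{BMV} V. Baccetti, P. Martin-Moruno and M. Visser, JHEP \textbf{08} (2012) 148.
\bibitem{CNP} D. Comelli, F. Nesti and L. Pilo, arXiv:1305.0236.
\bibitem{Volkov} M. S. Volkov, Phys. Rev. D \textbf{90}, 024028 (2014); \textbf{90}, 124090 (2014).
\bibitem{Nester} J. M. Nester, Phys. Lett. A \textbf{83}, 241 (1981).
\bibitem{GHW} G. W. Gibbons, C. M. Hull and N. P. Warner, Nucl. Phys. B \textbf{218}, 173 (1983).
\bibitem{Zinoviev} Yu. M. Zinoviev, arXiv:hep-th/0206209; arXiv:2608.19896.
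\bibitem{HiR} K. Hinterbichler and R. A. Rosen, JHEP \textbf{07} (2012) 047.
\bibitem{DMZ} C. Deffayet, J. Mourad and G. Zahariade, arXiv:1207.6338; S. Deser, M. Sandora, A. Waldron and G. Zahariade, arXiv:1408.0561.
\bibitem{PT} T. Parker and C. H. Taubes, Commun. Math. Phys. \textbf{84}, 223 (1982).
\bibitem{Kato} T. Kato, \emph{Perturbation Theory for Linear Operators} (Springer, 1976), Chap. IV, Sec. 5.
\bibitem{LM} H. B. Lawson and M.-L. Michelsohn, \emph{Spin Geometry} (Princeton University Press, 1989), Chap. II, Secs. 5 and 8.
\bibitem{BC} R. Beig and P. T. Chru\'sciel, J. Math. Phys. \textbf{37}, 1939 (1996).
\bibitem{DW} S. Deser and A. Waldron, Phys. Rev. Lett. \textbf{110}, 111101 (2013).
\end{thebibliography}

\end{document}
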